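\documentclass[final]{lipics-v2021}

\usepackage{amsmath,amssymb,mathtools,stmaryrd}
\usepackage{cleveref}
\usepackage[appendix=append,bibliography=common]{apxproof}

\newtheoremrep{theorem}{Theorem}
\newtheoremrep{lemma}[theorem]{Lemma}
\newtheoremrep{proposition}[theorem]{Proposition}
\newtheoremrep{corollary}[theorem]{Corollary}

\newcommand{\VV}{\mathcal{V}}
\newcommand{\Vcat}{\mathcal{V}\textrm{-}\mathsf{Cat}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\inl}{\mathrm{inl}}
\newcommand{\inr}{\mathrm{inr}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\pfun}{\mathcal{P}}
\newcommand{\dfun}{\mathcal{D}}
\newcommand{\plift}{\overline{\mathcal{P}}}
\newcommand{\dlift}{\overline{\mathcal{D}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\vle}{\sqsubseteq}
\newcommand{\vge}{\sqsupseteq}
\newcommand{\vJoin}{\bigsqcup}
\newcommand{\vMeet}{\bigsqcap}
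\newcommand{\kant}[1]{K_{#1}}
\newcommand{\twoQ}{{2_\sqcap}}
\newcommand{\unitQ}{{[0,1]_\oplus}}
\newcommand{\zeroinfQ}{{[0,\infty]_+}}
\newcommand{\sub}[1]{[#1]^{<\kappa}}

\title{Behavioural Metrics: Exactly When the Kantorovich Lifting Is Compositional}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Exactly When the Kantorovich Lifting Is Compositional}
\authorrunning{Claude}
\Copyright{Claude}
\nolinenumbers

\begin{document}

\maketitle

\begin{abstract}
  The Kantorovich lifting turns a set functor, together with a set of
  evaluation maps, into a functor on quantale-valued distances.
  D'Angelo et al.\ proved that it commutes with functor composition
  when the outer functor is polynomial with finite coproducts and
  carries a specific set of evaluation maps. We give a necessary and
  sufficient condition that applies to all functors, evaluation maps
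  and quantales, and we determine the functors for which it can be
  met. A functor has a separating compositional set of evaluation maps,
  of unrestricted arities, if and only if it is accessible. It has
  such a set of unary maps if and only if it preserves jointly
  injective families. Among the functors that weakly preserve wide
  pullbacks the latter are precisely the polynomial ones, whereas in
  general they need not even embed into a polynomial functor. We apply
  the results to the lifting of distributive laws. In a case study we
  settle whether other evaluation maps restore compositionality for
  composites of the powerset and distribution functors: a finite bound
  on the arities never suffices, unbounded finite arities suffice in
  three cases, and no set of evaluation maps suffices in the fourth.
\end{abstract}

\section{Introduction}

Behavioural metrics refine behavioural equivalences by saying how far
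apart two states of a system are. If systems are modelled as coalgebras
$c\colon X\to FX$, such a metric is obtained as a fixpoint, once it has
been decided how a distance on $X$ induces a distance on $FX$. The
Kantorovich lifting \cite{bbkk} makes this decision on the basis of a
set $\Lambda$ of evaluation maps, which play the role of modalities.
Taking distances in a quantale, one treats preorders and directed
metrics at the same time.

System types are usually assembled from simpler functors. A composite
$FG$ can be lifted in two steps, or in a single step using composed
evaluation maps, and one speaks of \emph{compositionality} if the
results agree. The main theorem of D'Angelo, Gurke, Kirss, K\"onig,
Najafi, R\'o\.zowski and Wild \cite{dgk} states that they agree, for
every $G$, if $F$ is polynomial with finite coproducts and $\Lambda$ is
built by a particular recursion over $F$. This is the key to their
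up-to techniques for behavioural distances. They also show that
compositionality fails for all four composites of the powerset functor
$\pfun$ and the distribution functor $\dfun$ with the usual evaluation
maps, and they suggest that other evaluation maps, such as the
(polyadic) Moss liftings, might repair the failure.

Our aim is to find the exact range of validity of this theorem. We
first show that a set $\Lambda$ of unary evaluation maps is
compositional if and only if its lifting preserves non-empty meets and
passes one test, at the quantale itself. For higher arities,
preservation of meets is replaced by a Helly-type property
(\Cref{thm:criterion}).

We then ask which functors can meet this condition. A given Kantorovich
lifting can be made compositional by changing its evaluation maps if
and only if the functor is accessible once elements at distance zero
are identified (\Cref{thm:accessible}). For unary evaluation maps that
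separate the elements of $FX$, the answer is that $F$ has to preserve
jointly injective families (\Cref{thm:unary}). This yields converses to
the theorem of \cite{dgk}. Such a functor is polynomial if it weakly
preserves wide pullbacks. If it is finitary and weakly preserves
pullbacks, then it embeds into a polynomial functor, and over the
standard quantales the lifted distance between elements of equal shape
is a weighted supremum over positions (\Cref{thm:weights}). Neither of
the last two hypotheses can be dropped (\Cref{prop:strict}).

As an application, we show that compositionality is not only sufficient
but, under a mild closure condition, also necessary for the method by
which distributive laws are lifted in \cite{dgk}. Finally, we answer
the question about $\pfun$ and $\dfun$ in all four cases
(\Cref{thm:four}).

\section{Preliminaries}

We largely use the notation of \cite{dgk}. Throughout,
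$(\VV,\vle,\otimes,k)$ is a commutative unital quantale with
$\bot\neq\top$. Its residuation $d_\VV$ is given by
$a\otimes b\vle c\iff b\vle d_\VV(a,c)$. The \emph{standard quantales}
are the Boolean quantale $\twoQ$ and the real-valued quantales $\unitQ$
and $\zeroinfQ$. In the latter two, $\vle$ is $\ge$, the tensor is
(truncated) addition and $d_\VV(a,b)=b\ominus a$ is truncated
subtraction. The symbols $\le$, $\sup$, $\inf$ on reals always refer to
the usual order.

A \emph{$\VV$-category} on $X$ is a map $d\colon X\times X\to\VV$ with
$k\vle d(x,x)$ and $d(x,y)\otimes d(y,z)\vle d(x,z)$. These maps form a
complete lattice $\Vcat_X$ with pointwise meets. Its least element
$\Delta$ is $k$ on the diagonal and $\bot$ elsewhere. For
$f\colon X\to Y$ we write $f^*d=d\circ(f\times f)$ and
$f^\bullet S=\{p\circ f\mid p\in S\}$. Sets of predicates
$S\subseteq\VV^X$ and $\VV$-categories are related by
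\[
  \alpha(S)=\vMeet\nolimits_{p\in S}p^*d_\VV,\qquad
  \gamma(d)=\{p\colon X\to\VV\mid d\vle p^*d_\VV\}.
\]
The elements of $\gamma(d)$ are the \emph{non-expansive} predicates.
The constant predicate $\top$ is always among them, and
$\gamma(\Delta)=\VV^X$. We use the following facts freely.

\begin{proposition}[{\cite{bgk}, \cite[Section~4]{dgk}}]
  \label{prop:galois}
  For $\VV$-categories $d$, sets of predicates $S$ and maps $f$ of
  matching types, $\alpha(S)$ is a $\VV$-category and
  \begin{gather*}
    d\vle\alpha(S)\iff S\subseteq\gamma(d),\qquad \alpha(\gamma(d))=d,\\
    \alpha(f^\bullet S)=f^*\alpha(S),\qquad
    \gamma(f^*d)=f^\bullet\gamma(d).
  \end{gather*}
\end{proposition}

All functors are endofunctors of $\Set$, and so they preserve
injections with non-empty domain. An element $s\in FX$ is
\emph{supported on} $A\subseteq X$ if it lies in the image of
$FA\to FX$. The functor $F$ is \emph{accessible} if there is a cardinal
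$\rho$ such that every element of every $FX$ is supported on a set of
size at most $\rho$. It is \emph{finitary} if finite sets suffice. Thus
the functor $\dfun$ of countably supported distributions is accessible,
while the full powerset functor $\pfun$ is not.

The \emph{shape} of $s\in FX$ is its image in $F1$. The elements of
shape $b$ form a subfunctor $F_b$, and $F=\sum_{b\in F1}F_b$. A functor
is \emph{polynomial} if it is isomorphic to $\sum_{b\in B}(-)^{I_b}$
for arbitrary sets $B$ and $I_b$. It \emph{weakly preserves} a (wide)
pullback if the comparison map into the pullback of the image diagram
is surjective.

For a cardinal $\kappa\ge2$, we write $\sub{I}$ for the set of
\emph{non-empty} subsets of $I$ of size less than $\kappa$. Given
$\VV$-categories $(d_i)_{i\in I}$ on $X$, maps
$(q_i\colon X\to Y_i)_{i\in I}$ and $J\subseteq I$, we abbreviate
$d_J=\vMeet_{j\in J}d_j$ and $q_J=\langle q_j\rangle_{j\in J}$. The
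family $(q_i)$ is \emph{jointly injective} if $q_I$ is injective.

\section{Motivation from Marginals}
\label{sec:motivation}

Suppose that the inner functor supplies two tests, namely the two
coordinates of the set $\{00,01,10,11\}$, and consider the subsets
$U=\{00,11\}$ and $W=\{01,10\}$. If we lift in two steps, we first
combine the tests into a metric. In this metric all four points are at
distance $1$, and so $U$ and $W$ have Hausdorff distance $1$. If we lift
in one step, a unary evaluation map sees only one coordinate at a time.
Both sets have the image $\{0,1\}$ under either coordinate, and so their
distance is $0$. The same happens for the uniform distributions on $U$
and $W$, which have equal marginals.

No choice of unary evaluation maps recovers the missing information. A
tuple of points, in contrast, is determined by its coordinate images.
This suggests that compositionality is governed by the number of
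coordinates that have to be inspected together. The next two sections
make this precise.

\section{Compositionality of the Kantorovich Lifting}
\label{sec:compositionality}

\subsection{Liftings and Evaluation Maps}

A \emph{lifting} of $F$ is a family of monotone maps
$L\colon\Vcat_X\to\Vcat_{FX}$ such that $L(f^*d)=(Ff)^*Ld$. An
\emph{evaluation map} of arity $J\neq\emptyset$ is a map
$\lambda\colon F(\VV^J)\to\VV$. A set $\Lambda$ of evaluation maps acts
on sets of predicates and induces the \emph{Kantorovich lifting}
$\kant\Lambda$:
\[
  \Lambda(S)=\{\lambda\circ F\langle p_j\rangle_{j\in J}\mid
  \lambda\in\Lambda\text{ of arity }J,\ p_j\in S\},\qquad
  \kant\Lambda d=\alpha(\Lambda(\gamma(d))).
\]
This is a lifting by \Cref{prop:galois}, since
$\Lambda(f^\bullet S)=(Ff)^\bullet\Lambda(S)$. We call $\Lambda$ a
\emph{presentation} of $L$ if $L=\kant\Lambda$. Presentations are always
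sets, never proper classes. For unary evaluation maps we obtain the
lifting of \cite{dgk}. There it is applied to arbitrary maps
$d\colon X\times X\to\VV$, but it only depends on $\alpha(\gamma(d))$,
so nothing is lost by working with $\VV$-categories.

Let $\Theta$ be a set of evaluation maps for $G$. The set
$\Lambda*\Theta$ of evaluation maps for $FG$ consists of all
$\lambda\circ F\langle\theta_j\circ G\pi_j\rangle_{j\in J}$, where
$\lambda\in\Lambda$ has arity $J$, $\theta_j\in\Theta$ has arity $I_j$,
and $\pi_j$ is the projection from $\VV^{\sum_j I_j}$ to $\VV^{I_j}$.
In the unary case these are the maps
$\lambda*\theta=\lambda\circ F\theta$. By construction
$(\Lambda*\Theta)(S)=\Lambda(\Theta(S))$. From
$S\subseteq\gamma(\alpha(S))$ we get the known inequalities
\cite{bbkk,dgk}
\begin{equation}
  \label{eq:lax}
  \kant\Lambda(\alpha(S))\vle\alpha(\Lambda(S)),\qquad
  \kant\Lambda\circ\kant\Theta\vle\kant{\Lambda*\Theta}.
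\end{equation}

\begin{definition}[Compositional set]
  A set $\Lambda$ of evaluation maps for $F$ is \emph{compositional} if
  $\kant\Lambda\circ\kant\Theta=\kant{\Lambda*\Theta}$ for every functor
  $G$ and every non-empty set $\Theta$ of evaluation maps for $G$.
\end{definition}

This is the property that \cite{dgk} establishes for finite coproduct
polynomial functors. By the next theorem it makes no difference whether
$\Theta$ is required to be unary. The empty set has to be excluded
because $\kant{\Lambda*\emptyset}$ is constantly $\top$.

\subsection{An Exact Criterion}

\begin{definition}
  A lifting $L$ is \emph{$\kappa$-Helly} if
  $L(d_I)=\vMeet_{J\in\sub I}L(d_J)$ for every non-empty family
  $(d_i)_{i\in I}$ of $\VV$-categories on a common set.
\end{definition}

The inequality `$\vle$' is automatic, and $2$-Helly means that $L$
preserves non-empty meets. Let $\Pi_J$ be the set of projections
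$\VV^J\to\VV$, and put $d_\VV^J=\alpha(\Pi_J)$.

\begin{theoremrep}
  \label{thm:criterion}
  Let $\Lambda$ be a set of evaluation maps for $F$ with arities less
  than $\kappa$. The following are equivalent:
  \begin{enumerate}
  \item $\Lambda$ is compositional.
  \item $\kant\Lambda\circ\kant\Theta=\kant{\Lambda*\Theta}$ for all
    constant functors $G$ and non-empty unary $\Theta$.
  \item $\kant\Lambda(\alpha(S))=\alpha(\Lambda(S))$ for every
    non-empty set $S$ of predicates.
  \item $\kant\Lambda$ is $\kappa$-Helly, and
    $\kant\Lambda(d_\VV^J)=\alpha(\Lambda(\Pi_J))$ whenever
    $0<|J|<\kappa$.
  \end{enumerate}
  In particular, a set $\Lambda$ of unary evaluation maps is
  compositional if and only if $\kant\Lambda$ preserves non-empty meets
  and $\kant\Lambda(d_\VV)=\alpha(\Lambda)$.
\end{theoremrep}

\begin{proof}
  (1)$\Rightarrow$(2) is trivial. For (2)$\Rightarrow$(3), view
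  $S\subseteq\VV^X$ as a set $\Theta$ of unary evaluation maps for the
  constant functor with value $X$. Then $\Theta(\gamma(d))=S$ for every
  $d$, so the two sides of (2) are the two sides of (3). For
  (3)$\Rightarrow$(1), apply (3) to the non-empty set
  $S=\Theta(\gamma(d))$.

  (3)$\Rightarrow$(4). The second condition is the instance $S=\Pi_J$.
  For the first, put $S=\bigcup_{i\in I}\gamma(d_i)$, so that
  $\alpha(S)=d_I$. A predicate in $\Lambda(S)$ involves fewer than
  $\kappa$ members of $S$, so it lies in $\Lambda(\gamma(d_J))$ for some
  $J\in\sub I$. Hence
  \[
    \kant\Lambda(d_I)=\alpha(\Lambda(S))\vge
    \vMeet\nolimits_{J\in\sub I}\kant\Lambda(d_J).
  \]

  (4)$\Rightarrow$(3). For $J\in\sub S$ let
  $e=\langle p\rangle_{p\in J}\colon X\to\VV^J$. Then
  $J=e^\bullet\Pi_J$, and therefore
  \[
    \kant\Lambda(\alpha(J))=(Fe)^*\kant\Lambda(d^J_\VV)
    =(Fe)^*\alpha(\Lambda(\Pi_J))=\alpha(\Lambda(J)).
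  \]
  Take the meet over all $J\in\sub S$. On the left we obtain
  $\kant\Lambda(\alpha(S))$, by the Helly property for the family
  $(p^*d_\VV)_{p\in S}$. On the right we obtain $\alpha(\Lambda(S))$,
  because $\Lambda(S)=\bigcup_J\Lambda(J)$.
\end{proof}

By \eqref{eq:lax} and the Galois connection, (3) is equivalent to
$\Lambda(\gamma(\alpha(S)))\subseteq\gamma(\alpha(\Lambda(S)))$. So
this sufficient condition from \cite{dgk} is also necessary. The first
half of (4) is a property of the lifting alone, and it is the only real
obstruction, since the second half can be achieved by adding evaluation
maps. To see this, we cut off the presentation of \cite{ghn} at arity
$\kappa$ and put
\[
  \Lambda_{L,\kappa}=\bigcup\nolimits_{0<J<\kappa}\gamma(L(d_\VV^J)),
\]
where $J$ ranges over cardinals.

\begin{corollaryrep}
  \label{cor:presentation}
  A lifting $L$ has a compositional presentation with arities less than
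  $\kappa$ if and only if it is $\kappa$-Helly. In that case
  $\Lambda_{L,\kappa}$ is such a presentation.
\end{corollaryrep}

\begin{proof}
  Necessity is part of \Cref{thm:criterion}. If $L$ is $\kappa$-Helly
  and $S\neq\emptyset$, then
  \[
    \alpha(\Lambda_{L,\kappa}(S))
    =\vMeet_{0<J<\kappa}\ \vMeet_{(p_j)\in S^J}
       (F\langle p_j\rangle)^*L(d_\VV^J)
    =\vMeet_{S'\in\sub S}L(\alpha(S'))=L(\alpha(S)).
  \]
  For $S=\gamma(d)$ this says that $\Lambda_{L,\kappa}$ presents $L$.
  For general $S$ it is then condition~(3) of \Cref{thm:criterion}.
\end{proof}

\begin{example}
  Let $F=\sum_{b\in B}(-)^{I_b}$, where $B$ is any partially ordered
  set. Define $Ld((b,x),(b',y))$ to be $\vMeet_{i\in I_b}d(x_i,y_i)$ if
  $b=b'$, to be $\top$ if $b<b'$, and to be $\bot$ otherwise. This
  lifting preserves non-empty meets, and so does its restriction to any
  subfunctor. All of these liftings therefore have compositional unary
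  presentations, with no finiteness or well-ordering assumption on the
  coproduct. So does the discounted lifting
  $Ld((a,x),(a',y))=d_A(a,a')\oplus\delta\cdot d(x,y)$ of $A\times(-)$
  over $\unitQ$, where $d_A$ is a metric on labels and $0<\delta\le1$.
\end{example}

\begin{example}
  Every finite arity $m\ge2$ occurs as the exact threshold. Over
  $\unitQ$, consider the directed Hausdorff lifting
  $Ld(A,B)=\sup_{b\in B}\inf_{a\in A}d(a,b)$ on sets with at most $m$
  elements. To approximate $\inf_{a\in A}\sup_i d_i(a,b)$ one needs one
  index $i$ for each $a$, so $L$ is $(m+1)$-Helly. Now let $|A|=m$ and
  $b\notin A$. For $a\in A$ let $d_a(x,y)$ be $1$ if $x=a\neq y$, and
  $0$ otherwise. The distance from $A$ to $\{b\}$ is $1$ for the
  supremum of all $d_a$, and it is $0$ once any $d_a$ is omitted. So $L$
  is not $m$-Helly.
\end{example}

If only one inner lifting is of interest, the question whether
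compositionality can be restored has the following answer.

\begin{propositionrep}
  \label{prop:pair}
  The liftings $\kant\Lambda$ of $F$ and $\kant\Theta$ of $G$ have
  presentations $\Lambda'$ and $\Theta'$ with
  $\kant{\Lambda'}\circ\kant{\Theta'}=\kant{\Lambda'*\Theta'}$ if and
  only if the lifting $\kant\Lambda\circ\kant\Theta$ of $FG$ has a
  presentation.
\end{propositionrep}

\begin{proof}
  Necessity is trivial. Let $\Xi$ present
  $\kant\Lambda\circ\kant\Theta$, and let $\xi\in\Xi$ have arity $J$.
  Put $\Theta_\xi=\gamma(\kant\Theta d_\VV^J)$ and
  $e=\langle\theta\rangle_{\theta\in\Theta_\xi}$, so that
  $\kant\Theta d_\VV^J=e^*d_\VV^{\Theta_\xi}$. Then
  \[
    \xi\in\gamma(\kant\Lambda\kant\Theta d_\VV^J)
    =(Fe)^\bullet\gamma(\kant\Lambda d_\VV^{\Theta_\xi}),
  \]
  say $\xi=\lambda_\xi\circ Fe$. Let
  $\Lambda'=\Lambda\cup\{\lambda_\xi\mid\xi\in\Xi\}$ and
  $\Theta'=\Theta\cup\bigcup_\xi\Theta_\xi$. Adding a map from
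  $\gamma(Ld^I_\VV)$ to a presentation of a lifting $L$ does not change
  $L$, because such a map sends tuples from $\gamma(d)$ into
  $\gamma(Ld)$. So $\Lambda'$ and $\Theta'$ present the given liftings.
  Moreover $\Xi(S)\subseteq\Lambda'(\Theta'(S))$ for all $S$. Hence
  $\kant{\Lambda'*\Theta'}\vle\kant\Xi=\kant{\Lambda'}\circ\kant{\Theta'}$,
  and \eqref{eq:lax} gives equality.
\end{proof}

\section{The Functors with a Compositional Lifting}
\label{sec:functors}

The empty set of evaluation maps is compositional for every functor, so
we need to take into account what $\Lambda$ distinguishes. For
$s,t\in FX$ write $s\approx t$ if all predicates in $\Lambda(\VV^X)$
agree on $s$ and $t$. Equivalently,
\[
  k\vle\kant\Lambda\Delta(s,t)\quad\text{and}\quad
  k\vle\kant\Lambda\Delta(t,s),
\]
so $\approx$ only depends on the lifting. All maps $Ff$ preserve
$\approx$, which gives a quotient functor $F/\Lambda$. We call
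$\Lambda$ \emph{separating} if $\approx$ is equality for all
$X\neq\emptyset$.

\subsection{Accessible Functors}

\begin{definition}
  A functor $F$ is \emph{$\kappa$-Helly} if, for every jointly
  injective family $(q_i\colon X\to Y_i)_{i\in I}$ with $X$ and $I$
  non-empty, the family $(Fq_J)_{J\in\sub I}$ is jointly injective. For
  $\kappa=2$ we say that $F$ \emph{preserves jointly injective
    families}.
\end{definition}

\begin{propositionrep}
  \label{prop:helly}
  If $\Lambda$ is compositional with arities less than $\kappa$, then
  $F/\Lambda$ is $\kappa$-Helly. A functor has a separating
  compositional set with arities less than $\kappa$ if and only if it
  is $\kappa$-Helly.
\end{propositionrep}

\begin{proof}
  Let $(q_i)_{i\in I}$ be jointly injective, and suppose that
  $Fq_J(s)\approx Fq_J(t)$ for all $J\in\sub I$. The set
  $S=\bigcup_i q_i^\bullet(\VV^{Y_i})$ satisfies
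  $\alpha(S)=\vMeet_i q_i^*\Delta=\Delta$. Each predicate in
  $\Lambda(S)$ has the form $p\circ Fq_J$ with $J\in\sub I$ and
  $p\in\Lambda(\VV^{\prod_{j\in J}Y_j})$, so it agrees on $s$ and $t$.
  Since $\alpha(\Lambda(S))=\kant\Lambda\Delta$ by
  \Cref{thm:criterion}, we get $s\approx t$. This proves the first claim
  and the necessity in the second.

  Now let $F$ be $\kappa$-Helly. For $d\in\Vcat_X$ let $E(d)$ be the
  equivalence relation of all $(x,y)$ with $k\vle d(x,y)\sqcap d(y,x)$.
  The operation $E$ commutes with meets and reindexing, and $E(\Delta)$
  is equality. Choose a map $q$ with kernel $E(d)$ and non-empty
  codomain. Put $Ld(s,t)=\top$ if $Fq(s)=Fq(t)$, and $Ld(s,t)=\bot$
  otherwise. A map $q'$ with non-empty codomain factors through $q$ as
  soon as its kernel contains that of $q$. Hence $L$ is independent of
  the choice of $q$ and monotone. It commutes with reindexing, because
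  $q\circ f$ has kernel $E(f^*d)$.

  To see that $L$ is $\kappa$-Helly we may assume $X\neq\emptyset$. Let
  $q\colon X\to X/E(d_I)$ and $q_i\colon X/E(d_I)\to X/E(d_i)$ be the
  quotient maps. The $q_i$ are jointly injective, and $q_J\circ q$ has
  kernel $E(d_J)$. So if $L(d_J)(s,t)=\top$ for all $J\in\sub I$, then
  $Fq(s)=Fq(t)$, as required. By \Cref{cor:presentation}, $L$ has a
  compositional presentation with arities less than $\kappa$. It is
  separating, since $L\Delta(s,t)=\bot$ for $s\neq t$ and
  $X\neq\emptyset$.
\end{proof}

Separation alone puts no bound on supports, as $\pfun$ shows. The Helly
property does, for a reason of cardinality: it forces $|FY|\le|Y|$ for
suitable large sets $Y$, whereas an element without a small support
produces $2^{|Y|}$ elements of $FY$.

\begin{lemmarep}
  \label{lem:accessible}
  A functor is $\kappa$-Helly for some $\kappa$ if and only if it is
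  accessible.
\end{lemmarep}

\begin{proof}
  Let $F$ be accessible with an infinite bound $\rho$. Any two elements
  of $FX$, $X\ne\emptyset$, are supported on a common non-empty set $A$
  with $|A|\le\rho$. Given a jointly injective family, some $q_J$ with
  $0<|J|\le\rho$ is injective on $A$, and then $F(q_J|_A)$ is injective.
  So $F$ is $\rho^+$-Helly.

  Conversely, let $F$ be $\kappa$-Helly. We may enlarge $\kappa$ and
  assume that it is infinite. Put $\rho=\kappa+|F(2^\kappa)|$,
  $\mu=2^\rho$ and $\nu=2^\mu$. The projections $2^\mu\to2$ are jointly
  injective. There are at most $\mu^\kappa=\mu$ sets $J\in\sub\mu$, and
  each $F(2^J)$ embeds into $F(2^\kappa)$. Hence
  $|F(2^\mu)|\le\rho^\mu=\nu$, and so
  \begin{equation}
    \label{eq:count}
    |FY|\le\nu\quad\text{whenever }0<|Y|\le\nu.
  \end{equation}

  Suppose that $s\in FX$ is not supported on any set of size at most
  $\nu$, and fix $x_0\in X$. For $A\subseteq X$ define
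  $m_A\colon X\to X\times2$ by $m_A(x)=(x,\chi_A(x))$. Let
  $x_0\in C\subseteq X$ with $|C|\le\nu$. Then
  $Fm_{X\setminus C}(s)\neq Fm_\emptyset(s)$. Otherwise, applying $Fh$
  with $h(x,0)=x$ and $h(x,1)=x_0$ would show that $s$ is supported on
  $C$. Now apply the Helly property to the characteristic maps of the
  points of $X\times2$. We obtain a set $B\subseteq X$ with
  $|B|\le\kappa$ and a map $q$ on $X\times 2$ that is constant outside
  $B\times2$, such that
  \begin{equation}
    \label{eq:distinct}
    F(q\circ m_{X\setminus C})(s)\neq F(q\circ m_\emptyset)(s).
  \end{equation}

  By recursion on the ordinals $i<\nu$, choose such $B_i$ and $q_i$ for
  $C_i=\{x_0\}\cup\bigcup_{j<i}B_j$. The sets $A_i=B_i\setminus C_i$ are
  pairwise disjoint. As $q_i$ is constant outside $B_i\times2$, we have
  $q_i\circ m_{A_i}=q_i\circ m_{X\setminus C_i}$. Let
  $Z=\bigcup_{i<\nu}B_i$, and let $r\colon X\to Z+1$ fix $Z$ and send
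  all other points to the extra point. For $M\subseteq\nu$ put
  \[
    A_M=\bigcup\nolimits_{i\in M}A_i,\qquad
    s_M=F((r\times\id)\circ m_{A_M})(s)\in F((Z+1)\times2).
  \]
  The map $(x,b)\mapsto q_i(x,b\cdot\chi_{A_i}(x))$ is constant outside
  $Z\times2$, so it equals $p_i\circ(r\times\id)$ for some map $p_i$.
  Then $Fp_i(s_M)=F(q_i\circ m_{A_M\cap A_i})(s)$. This is the
  left-hand side of \eqref{eq:distinct} for $C_i,q_i$ if $i\in M$, and
  the right-hand side if $i\notin M$. So the $2^\nu$ elements $s_M$ are
  pairwise distinct. Since $|(Z+1)\times2|\le\nu$, this contradicts
  \eqref{eq:count}.
\end{proof}

\begin{theoremrep}
  \label{thm:accessible}
  A Kantorovich lifting $\kant\Lambda$ of $F$ has a compositional
  presentation if and only if $F/\Lambda$ is accessible. In particular,
  every Kantorovich lifting of an accessible functor has one. A functor
  has a separating compositional set of evaluation maps if and only if
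  it is accessible.
\end{theoremrep}

\begin{proof}
  The arities in a set of evaluation maps are bounded by some cardinal.
  So the last claim follows from \Cref{prop:helly} and
  \Cref{lem:accessible}. The same results show that $F/\Lambda=F/\Lambda'$
  is accessible if $\Lambda'$ is a compositional presentation of
  $\kant\Lambda$.

  Conversely, let $F/\Lambda$ be accessible with an infinite bound
  $\rho\ge|\VV|$, and let $s,t\in FX$. There are an inclusion
  $m\colon A\to X$ with $|A|\le\rho$ and elements $s',t'\in FA$ with
  $s\approx Fm(s')$ and $t\approx Fm(t')$. Since
  $\kant\Lambda\Delta\vle\kant\Lambda d$, the triangle inequality gives
  \[
    \kant\Lambda d(s,t)=\kant\Lambda d(Fm(s'),Fm(t'))
    =\kant\Lambda(m^*d)(s',t')
  \]
  for all $d$. Given $(d_i)_{i\in I}$, select for each pair
  $(x,y)\in A\times A$ and each value attained by $i\mapsto d_i(x,y)$
  one index attaining it. We get a non-empty $J\subseteq I$ with
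  $|J|\le\rho$ and $m^*d_J=m^*d_I$ (if $A=\emptyset$, take any
  singleton). So $\kant\Lambda$ is $\rho^+$-Helly, and
  \Cref{cor:presentation} applies.
\end{proof}

\subsection{Unary Evaluation Maps}

We return to the unary setting of \cite{dgk}. The lifting constructed
for \Cref{prop:helly} only takes the values $\bot$ and $\top$. In
applications one prefers evaluation maps that are \emph{monotone},
meaning that $p\vle q$ implies $\lambda\circ Fp\vle\lambda\circ Fq$, or
even \emph{enriched}, meaning that
\[
  \vMeet\nolimits_{x\in X} d_\VV(p(x),q(x))\vle
  d_\VV(\lambda(Fp(s)),\lambda(Fq(s)))
  \qquad(p,q\in\VV^X,\ s\in FX).
\]
Their existence is governed by the following structure, which abstracts
the relation of occupying the same position in two tuples. We write
$R;R'$ for relational composition.

\begin{definition}[Matching]
  A \emph{matching} for $F$ assigns a relation
  $R(s,t)\subseteq X\times Y$ to all $s\in FX$ and $t\in FY$ of equal
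  shape, such that for elements of equal shape:
  \begin{description}
  \item[(M1)] $R(Ff(s),Fg(t))=(f\times g)[R(s,t)]$;
  \item[(M2)] $R(s,u)\subseteq R(s,t);R(t,u)$;
  \item[(M3)] if $s,t\in FX$ and $X\neq\emptyset$, then
    $R(s,t)\subseteq\id_X$ if and only if $s=t$.
  \end{description}
\end{definition}

Every subfunctor of a polynomial functor has the matching
$R((b,x),(b,y))=\{(x_i,y_i)\mid i\in I_b\}$.

\begin{theoremrep}
  \label{thm:unary}
  For every functor $F$, and independently of the quantale:
  \begin{enumerate}
  \item $F$ has a separating compositional set of unary evaluation maps
    if and only if it preserves jointly injective families.
  \item $F$ has such a set of monotone maps if and only if it has such
    a set of enriched maps, if and only if it has a matching.
  \end{enumerate}
\end{theoremrep}

\begin{proof}
  The first claim is \Cref{prop:helly} for $\kappa=2$.

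  Let $R$ be a matching. Put $Ld(s,t)=\vMeet_{(x,y)\in R(s,t)}d(x,y)$ if
  $s,t$ have equal shape, and $Ld(s,t)=\bot$ otherwise. By (M3) and (M2)
  this is a $\VV$-category, and by (M1) $L$ is a lifting. It preserves
  non-empty meets, so $\Lambda_{L,2}$ is a compositional presentation,
  which is separating by (M3). For $\lambda\in\Lambda_{L,2}$ we have
  \[
    d_\VV(\lambda(Fp(s)),\lambda(Fq(s)))\vge Ld_\VV(Fp(s),Fq(s))
    =\vMeet\nolimits_{(x,y)\in R(s,s)}d_\VV(p(x),q(y)).
  \]
  As $R(s,s)\subseteq\id_X$, the map $\lambda$ is enriched. Enriched
  maps are monotone.

  Now let $\Lambda$ be unary, monotone, separating and compositional.
  For $r\subseteq X\times Y$, $p\in\VV^X$ and $q\in\VV^Y$, write
  $p\vle_r q$ if $p(x)\vle q(y)$ for all $(x,y)\in r$. For $s\in FX$ and
  $t\in FY$, write $s\mathrel{\widehat r}t$ if
  $\lambda(Fp(s))\vle\lambda(Fq(t))$ whenever $\lambda\in\Lambda$ and
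  $p\vle_r q$. Let $d_r$ be the $\VV$-category on $X+Y$ that is $k$ on
  the diagonal and on $r$, and $\bot$ elsewhere. Then
  \[
    s\mathrel{\widehat r}t\iff k\vle\kant\Lambda(d_r)(F\inl(s),F\inr(t)).
  \]
  By \Cref{thm:criterion}, the relations $r$ with
  $s\mathrel{\widehat r}t$ are therefore closed under non-empty
  intersections, and they are closed upwards. If $s,t$ have equal shape,
  then $r=X\times Y$ is among them. Indeed, in that case $p\vle_r q$
  gives $p\vle c$ and $c\vle q$ for the constant $c=\vJoin_xp(x)$. The
  claim follows from monotonicity, since the value of $\lambda\circ Fc$
  depends only on the shape. So there is a relation $R_0(s,t)$ such that
  $s\mathrel{\widehat r}t$ if and only if $R_0(s,t)\subseteq r$.

  For (M1), let $f\colon X\to X'$, $g\colon Y\to Y'$,
  $r'\subseteq X'\times Y'$ and $r=(f\times g)^{-1}[r']$. It suffices to
  show that $s\mathrel{\widehat r}t$ is equivalent to
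  $Ff(s)\mathrel{\widehat{r'}}Fg(t)$. The forward direction holds
  because $p'\vle_{r'}q'$ implies $p'\circ f\vle_r q'\circ g$. For the
  converse, let $p\vle_r q$ and put $p'(x')=\vJoin_{f(x)=x'}p(x)$ and
  $q'(y')=\vMeet_{g(y)=y'}q(y)$. Then $p'\vle_{r'}q'$,
  $p\vle p'\circ f$ and $q'\circ g\vle q$, and monotonicity gives
  $\lambda(Fp(s))\vle\lambda(Fq(t))$.

  For (M2), note that $p\vle_{r;r'}p''$ implies
  $p\vle_r p'\vle_{r'}p''$ for $p'(y)=\vJoin_{(x,y)\in r}p(x)$. So
  $s\mathrel{\widehat r}t\mathrel{\widehat{r'}}u$ implies
  $s\mathrel{\widehat{r;r'}}u$.

  Finally put $R(s,t)=R_0(s,t)\cup R_0(t,s)^{\mathrm{op}}$, which
  inherits (M1) and (M2). Monotonicity gives $R(s,s)\subseteq\id_X$. If
  $R(s,t)\subseteq\id_X$, then $\widehat{\id_X}$ relates $s$ and $t$ in
  both directions. Hence $s\approx t$, and so $s=t$.
\end{proof}

\subsection{Polynomial Functors}

Under the usual assumptions on pullbacks, the restriction to polynomial
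functors in \cite{dgk} turns out to be essentially unavoidable.

\begin{corollaryrep}
  \label{cor:polynomial}
  A functor is polynomial if and only if it weakly preserves wide
  pullbacks and has a separating compositional set of unary evaluation
  maps.
\end{corollaryrep}

\begin{proof}
  Polynomial functors preserve wide pullbacks and have a matching.
  Conversely, let $F$ have both properties. Then $F$ preserves all
  injections, including those with empty domain, since it weakly
  preserves the pullback of an injection along itself. Together with
  \Cref{thm:unary}, this shows that $F$ maps the projections of a wide
  pullback to a jointly injective family. So $F$ preserves wide
  pullbacks. The rest is standard (cf.~\cite{cj}). Each $F_b$ preserves
  wide pullbacks and the terminal object, hence all limits, and is
  therefore representable by the special adjoint functor theorem.
\end{proof}

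For finitary functors ordinary pullbacks are enough to describe the
liftings themselves, whether or not they are separating. A
\emph{weight} is a meet-preserving map $\varphi\colon\VV\to\VV$ with
$\varphi(a)\otimes\varphi(a')\vle\varphi(a\otimes a')$. Over the reals
these are the monotone, left-continuous, subadditive maps with
$\varphi(0)=0$. Discount factors are the typical example.

\begin{theoremrep}
  \label{thm:weights}
  Let $\VV$ be a standard quantale, let $F$ be finitary and weakly
  preserve pullbacks, and let $\Lambda$ be a compositional set of unary
  evaluation maps. Then there are a natural transformation
  $\tau\colon F\Rightarrow\sum_{b\in F1}(-)^{I_b}$ mapping $F_b$ into
  the summand $b$, and weights $\varphi_i,\psi_i$, such that
  \[
    \kant\Lambda d(s,t)=\vMeet\nolimits_{i\in I_b}
    \varphi_i\big(d(\tau(s)_i,\tau(t)_i)\big)\sqcap
    \psi_i\big(d(\tau(t)_i,\tau(s)_i)\big)
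  \]
  for all $d\in\Vcat_X$ and $s,t\in F_bX$. If $\Lambda$ is separating,
  then $\tau$ is injective. Conversely, every such formula is realized
  by a compositional set of unary evaluation maps.
\end{theoremrep}

\begin{proof}
  For the converse, extend the formula by $\bot$ on pairs of different
  shapes. This is a lifting that preserves non-empty meets, so
  \Cref{cor:presentation} applies.

  Now let $L=\kant\Lambda$, which preserves non-empty meets. We use that
  $k=\top$ and that $\VV$ is a chain. Natural numbers $n$ are identified
  with finite sets.

  \emph{Step 1: local weights.} Let $u\in Fn$, and let
  $u^0,u^1\in F(n\times2)$ be its images under the two injections. Let
  $e_\top$ be the reindexing of $\Delta$ along the projection
  $n\times2\to n$. Then $Le_\top(u^0,u^1)=L\Delta(u,u)=\top$. For
  $z\in n$ and $a\in\VV$, let $e_{z,a}$ and $e'_{z,a}$ arise from
  $e_\top$ by changing the entry at $((z,0),(z,1))$, respectively at
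  $((z,1),(z,0))$, to $a$. These are $\VV$-categories, and the maps
  \[
    \varphi_{u,z}(a)=Le_{z,a}(u^0,u^1),\qquad
    \psi_{u,z}(a)=Le'_{z,a}(u^0,u^1)
  \]
  preserve all meets. Let $f,g\colon n\to X$ and $d\in\Vcat_X$, and let
  $e$ be the reindexing of $d$ along $[f,g]\colon n\times 2\to X$. Then
  $Ld(Ff(u),Fg(u))=Le(u^0,u^1)=L(e\sqcap e_\top)(u^0,u^1)$. Moreover
  $e\sqcap e_\top$ is the meet of $e_\top$ and of all
  $e_{z,d(fz,gz)}$ and $e'_{z,d(gz,fz)}$. Hence
  \begin{equation}
    \label{eq:local}
    Ld(Ff(u),Fg(u))=\vMeet\nolimits_{z\in n}
    \varphi_{u,z}(d(fz,gz))\sqcap\psi_{u,z}(d(gz,fz)).
  \end{equation}

  Let $D$ be the $\VV$-category on $\{0,1,2\}$ with $D(0,1)=a$,
  $D(1,2)=a'$, $D(0,2)=a\otimes a'$ and all other entries $\top$. Let
  $g_j$ send $z$ to $j$ and the rest of $n$ to $0$. By
  \eqref{eq:local}, $LD(Fg_j(u),Fg_l(u))=\varphi_{u,z}(D(j,l))$ for
  $j<l$. The triangle inequality for $LD$ shows that $\varphi_{u,z}$ is
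  a weight. If $u=Fh(u')$ with $h\colon n'\to n$, we can also compute
  $LD(Fg_0(u),Fg_1(u))$ by applying \eqref{eq:local} to $u'$,
  $g_0\circ h$ and $g_1\circ h$. This gives
  \begin{equation}
    \label{eq:push}
    \varphi_{u,z}(a)=\vMeet\nolimits_{h(z')=z}\varphi_{u',z'}(a).
  \end{equation}
  The transpose of $D$ gives the same facts for $\psi$. From now on we
  only treat $\varphi$.

  \emph{Step 2: positions.} Fix $b\in F1$. Let $\mathcal E$ be the set
  of all $u\in F_bn$, $n\in\mathbb N$, where we write $n_u$ for $n$. By
  weak preservation of pullbacks over $1$ and finitarity, any finitely
  many elements of shape $b$, over arbitrary sets, are images of a
  single $u\in\mathcal E$. Let $I_b$ be the set of natural
  transformations $F_b\Rightarrow\Id$, and put $\tau(s)_i=i(s)$. As $F$
  is finitary, an element of $I_b$ is the same as a choice of points
  $i(u)\in n_u$, $u\in\mathcal E$, such that $i(Fg(u))=g(i(u))$ for all
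  maps $g\colon n_u\to n$. Define
  \[
    \varphi_i(a)=\vJoin\nolimits_{u\in\mathcal E}\varphi_{u,i(u)}(a).
  \]
  By \eqref{eq:push} the family of maps $\varphi_{u,i(u)}$ is directed.
  So $\varphi_i$ is monotone, preserves $\top$ and satisfies
  $\varphi_i(a)\otimes\varphi_i(a')\vle\varphi_i(a\otimes a')$.

  \emph{Step 3: there are enough positions.} We claim that
  \begin{equation}
    \label{eq:enough}
    \varphi_{u_0,z_0}(a)=\vMeet\{\varphi_i(a)\mid i\in I_b,\ i(u_0)=z_0\}
  \end{equation}
  for $u_0\in\mathcal E$, $z_0\in n_{u_0}$ and $a\in\VV$. The inequality
  `$\vle$' is clear, and for the other one we may assume
  $c:=\varphi_{u_0,z_0}(a)\neq\top$. We need $i\in I_b$ with
  $i(u_0)=z_0$ and $\varphi_{u,i(u)}(a)\vle c$ for all
  $u\in\mathcal E$. Since a product of finite sets is compact, it
  suffices to satisfy all constraints that concern finitely many
  distinct elements $u_0,\dots,u_m$ of $\mathcal E$.

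  Write $u_j=Fh_j(u)$ for a single $u\in\mathcal E$. By
  \eqref{eq:push}, and as $\VV$ is a chain and $c\neq\top$, there is
  $z\in n_u$ with $h_0(z)=z_0$ and $\varphi_{u,z}(a)=c$. Put
  $i(u_j)=h_j(z)$. Then $\varphi_{u_j,i(u_j)}(a)\vle c$ by
  \eqref{eq:push}. Suppose that $Fg(u_j)=u_l$ but
  $g(h_j(z))\neq h_l(z)$. Then \eqref{eq:local}, applied to $u$,
  $g\circ h_j$ and $h_l$, gives
  $\top=L\Delta(u_l,u_l)\vle\varphi_{u,z}(\bot)\vle c$, a contradiction.
  This proves \eqref{eq:enough}.

  \emph{Step 4: continuity.} For $\twoQ$ the maps $\varphi_i$ are
  already weights. Over the reals, replace $\varphi_i$ by
  $\varphi'_i(a)=\sup_{a_0<a}\varphi_i(a_0)$, with $\varphi'_i(0)=0$.
  This map preserves suprema. It is subadditive, because for $a,a'>0$
  every number less than $a\otimes a'$ is at most $a_0\otimes a_0'$ for
  some $a_0<a$ and $a_0'<a'$. Equation~\eqref{eq:enough} remains valid,
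  because suprema commute and $\varphi_{u_0,z_0}$ preserves them.

  Finally let $s,t\in F_bX$, and write $s=Ff(u)$ and $t=Fg(u)$ with
  $u\in\mathcal E$. Then $i(s)=f(i(u))$ and $i(t)=g(i(u))$, so
  substituting \eqref{eq:enough} into \eqref{eq:local} gives the
  formula. If $\tau(s)=\tau(t)$, the formula gives $s\approx t$. So for
  separating $\Lambda$ the map $\tau_X$ is injective when
  $X\neq\emptyset$. For $X=\emptyset$ it is injective because
  $F\emptyset\to F1$ is, as in the proof of \Cref{cor:polynomial}.
\end{proof}

One might now expect every functor with a separating compositional set
of unary evaluation maps to be a subfunctor of a polynomial functor.
This is false, because positions can exist locally without fitting
together globally. Let $N$ be a set of vertices, $C$ a set of colours
and $\Sigma$ a set of subsets of $N$. Let $\Col(\sigma)$ be the set of
injective maps $\sigma\to C$, and define
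\[
  HX=\{(\sigma,f)\mid\sigma\in\Sigma,\ f\colon\Col(\sigma)\to X\}/{\equiv},
\]
acting on maps by postcomposition. Here $(\sigma,f)\equiv(\sigma',f')$
if $f(c)=f'(c')$ for all \emph{compatible} $c\in\Col(\sigma)$ and
$c'\in\Col(\sigma')$. We use three instances:
\begin{center}
  \begin{tabular}{c||c|c|l|l}
    & $|N|$ & $|C|$ & $\Sigma$ & $c,c'$ are compatible if\\ \hline
    $H_1$ & $4$ & $3$ & sets of size $\le2$ & they agree on $\sigma\cap\sigma'$\\
    $H_2$ & $7$ & $6$ & sets of size $\le2$ & $c\cup c'$ is an injective map\\
    $H_3$ & $\aleph_1$ & $\aleph_0$ & finite sets & $c\cup c'$ is an injective map
  \end{tabular}
\end{center}

\begin{propositionrep}
  \label{prop:strict}
  The functor $H_1$ preserves jointly injective families but has no
  matching. The functors $H_2$ and $H_3$ have matchings but do not embed
  into any polynomial functor. Moreover, $H_1$ and $H_2$ are finitary
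  and preserve finite sets, and $H_3$ preserves pullbacks.
\end{propositionrep}

\begin{proof}
  The relation $\equiv$ is reflexive and symmetric. For $H_1$ it says
  that $f$ and $f'$ are induced by the same map on
  $\Col(\sigma\cap\sigma')$. Transitivity follows once we know that a
  map on $\Col(\sigma')$ that factors through the restrictions to two
  subsets of $\sigma'$ also factors through the restriction to their
  intersection. This is trivial for nested subsets. Otherwise we have
  $f'(a,a')=g(a)=g'(a')$ for all colours $a\neq a'$. As there are three
  colours, $f'$ is then constant.

  For $H_2$ and $H_3$, define on representatives
  \[
    R((\sigma,f),(\sigma',f'))=
    \{(f(c|_\sigma),f'(c|_{\sigma'}))\mid c\in\Col(\sigma\cup\sigma')\}.
  \]
  There are enough colours to extend every element of
  $\Col(\sigma\cup\sigma'')$ to $\sigma\cup\sigma'\cup\sigma''$, which
  gives (M2) on representatives. Since $s\equiv t$ means
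  $R(s,t)\subseteq\id$, it follows that $\equiv$ is transitive and that
  $R$ is well defined on classes. (M1) and (M3) hold by definition.

  In all three cases $H1$ is a singleton. Since $\equiv$ is defined by
  equations between values, $H$ preserves jointly injective families.
  The functors $H_1$ and $H_2$ are quotients of finite sums of finite
  powers. The functor $H_3$ is the directed colimit of the functors
  $(-)^{\Col(\sigma)}$, so it preserves finite limits.

  Let $e_\sigma\in H(\Col(\sigma))$ be the class of $(\sigma,\id)$. For
  $v\in\sigma$, the image of $e_\sigma$ under $c\mapsto c(v)$ is an
  element $e_v\in HC$ that does not depend on $\sigma$.

  Suppose that $H_1$ has a matching $R$, and let $N=\{1,2,3,4\}$. For
  $v\neq w$, (M3) for $e_{\{v,w\}}$ and (M1) show that $R(e_v,e_w)$
  only relates distinct colours. As $e_1\neq e_3$, the relation
  $R(e_1,e_3)$ is non-empty by (M3). By (M1) there is thus a pair
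  $(c,c')\in R(e_{\{1,2\}},e_{\{3,4\}})$. Again by (M1),
  $(c(v),c'(w))\in R(e_v,e_w)$ for $v\in\{1,2\}$ and $w\in\{3,4\}$. So
  $c\cup c'$ is an injection $N\to C$, which is impossible.

  Let $H$ be $H_2$ or $H_3$, and suppose that
  $i\colon H\Rightarrow\Id$ is natural. For $v\ne w$ the colouring
  $c=i(e_{\{v,w\}})$ satisfies $i(e_v)=c(v)\neq c(w)=i(e_w)$. So
  $v\mapsto i(e_v)$ is an injection $N\to C$, which is impossible. As
  $H1$ is a singleton, a natural transformation from $H$ to a polynomial
  functor lands in one summand $(-)^I$, and we have just shown that $I$
  must be empty. Since $H2$ has at least two elements, the transformation
  is not injective.
\end{proof}

So the two classes in \Cref{thm:unary} are different, both are strictly
larger than the class of subfunctors of polynomial functors, and both
assumptions on $F$ in \Cref{thm:weights} are needed.

\section{Application: Lifting Distributive Laws}

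In this section all evaluation maps are unary. Let $T$ be a functor with
a non-empty set $\Theta$ of evaluation maps. A natural transformation
$\zeta\colon TF\Rightarrow FT$ \emph{lifts} if
$\kant\Theta\kant\Lambda d\vle\zeta_X^*\kant\Lambda\kant\Theta d$ for
all $d\in\Vcat_X$. For a monad $(T,\eta,\mu)$, it is an \emph{EM-law} if
$\zeta\circ\eta F=F\eta$ and
$\zeta\circ\mu F=F\mu\circ\zeta T\circ T\zeta$. Lifted EM-laws provide
sound up-to techniques on determinized coalgebras \cite{bppr}. In
\cite{dgk} they are obtained, for the polynomial functors considered
there, from the condition
\begin{equation}
  \label{eq:eval}
  \{\xi\circ\zeta_\VV\mid\xi\in\Lambda*\Theta\}\subseteq\Theta*\Lambda.
\end{equation}
That argument works for every compositional $\Lambda$, and we show that
it works for essentially no other. Call $\Lambda$ \emph{closed under
  constants} if $\lambda\circ Fc\in\Lambda$ for all $\lambda\in\Lambda$
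and all constant maps $c\colon\VV\to\VV$. If $k=\top$, then constant
predicates are non-expansive, so closing $\Lambda$ under constants does
not change $\kant\Lambda$.

\begin{propositionrep}
  If $\Lambda$ is compositional, then every $\zeta$ satisfying
  \eqref{eq:eval} lifts. Conversely, suppose that $\Lambda$ is closed
  under constants and is not compositional. Then there are an exception
  monad $T=(-)+B$, a non-empty set $\Theta$ of $T$-algebras on $\VV$ and
  an EM-law that satisfies \eqref{eq:eval} but does not lift.
\end{propositionrep}

\begin{proof}
  For the first claim we argue as in \cite{dgk}. By \eqref{eq:lax}, by
  \eqref{eq:eval} with naturality of $\zeta$, and by compositionality,
  \[
    \kant\Theta\kant\Lambda d\vle\kant{\Theta*\Lambda}d
    \vle\zeta_X^*\kant{\Lambda*\Theta}d=\zeta_X^*\kant\Lambda\kant\Theta d.
  \]

  If $\Lambda$ is not compositional, \Cref{thm:criterion} and
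  \eqref{eq:lax} provide a non-empty $S\subseteq\VV^X$ and $s,t\in FX$
  with
  $v:=\alpha(\Lambda(S))(s,t)\not\vle\kant\Lambda(\alpha(S))(s,t)$. Let
  $B=X+\{b_0,b_1\}$ with inclusion $m\colon X\to B$. Define
  $\beta\colon B\to FB$ by $\beta(b_1)=Fm(t)$ and $\beta(b)=Fm(s)$ for
  $b\neq b_1$. Let $Q$ be the set of all $q\colon B\to\VV$ such that
  $q\circ m$ is constant or lies in $S$, and
  $v\vle d_\VV(q(b_0),q(b_1))$. Every element of $S$ extends to an
  element of $Q$, by choosing $q(b_0)=\bot$. For $q\in Q$ and
  $\lambda\in\Lambda$, closure under constants gives
  $\lambda\circ F(q\circ m)\in\Lambda(S)$. Hence
  $q'=\lambda\circ Fq\circ\beta$, which is constant on $X$, lies in $Q$.

  Let $T=(-)+B$, $\Theta=\{[\id_\VV,q]\mid q\in Q\}$ and
  $\zeta_Y=[F\inl,F\inr\circ\beta]\colon FY+B\to F(Y+B)$. The unit law
  holds by definition. Both sides of the multiplication law are $F\inl$
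  on $FY$ and $F\inr\circ\beta$ on each copy of $B$. So $\zeta$ is an
  EM-law, and \eqref{eq:eval} holds because
  \[
    (\lambda*[\id,q])\circ\zeta_\VV=[\lambda,q']=[\id,q']*\lambda.
  \]
  For every $\VV$-category $e$ we have $\inr^*\kant\Theta e=\alpha(Q)$.
  If $\zeta$ lifted, we would thus get
  \[
    v\vle\alpha(Q)(b_0,b_1)\vle\kant\Lambda(\alpha(Q))(\beta(b_0),\beta(b_1))
    =\kant\Lambda(m^*\alpha(Q))(s,t)\vle\kant\Lambda(\alpha(S))(s,t),
  \]
  a contradiction.
\end{proof}

\section{Case Study: Powerset and Distribution Functors}
\label{sec:case-study}

We first extend the observation of \Cref{sec:motivation} to all arities
and all quantales. It shows that for these two functors compositionality
leaves nothing to be measured, unless the functor is $\dfun$ and the
arities have no finite bound.

\begin{propositionrep}
  \label{prop:collapse}
  If $\Lambda$ is a compositional set for $\pfun$, then $s\approx t$ for
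  all non-empty $s,t\in\pfun X$. If $\Lambda$ is a compositional set for
  $\dfun$ whose arities are bounded by a natural number, then
  $s\approx t$ for all $s,t\in\dfun X$.
\end{propositionrep}

\begin{proof}
  Let the arities be less than $\kappa$, where we take $\kappa$ infinite
  for $\pfun$ and finite for $\dfun$. We choose disjoint sets
  $E,O\subseteq2^\kappa$. For $\pfun$, let $E$ consist of the sequences
  with fewer than $\kappa$ ones and $O$ of those with fewer than
  $\kappa$ zeros. Both project onto $2^J$ for all $J\in\sub\kappa$. For
  $\dfun$, let $E$ and $O$ consist of the sequences of even and odd
  parity. The uniform distributions on both have uniform marginals on
  all $2^J$, $J\in\sub\kappa$.

  On $X\times X\times2^\kappa$ consider $s'=s\times t\times E$ and
  $t'=s\times t\times O$, read as product distributions in the case of
  $\dfun$. The maps $q_i(x,y,w)=(x,y,w_i)$ are jointly injective, and
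  $s',t'$ have equal images under all $q_J$, $J\in\sub\kappa$. So
  $s'\approx t'$ by \Cref{prop:helly}. The map that sends $(x,y,w)$ to
  $x$ if $w\in E$, and to $y$ otherwise, takes $s'$ to $s$ and $t'$ to
  $t$. Hence $s\approx t$.
\end{proof}

This does not yet decide the four composites from \cite{dgk}, where the
inner functor is fixed and its evaluation maps may be changed too. Let
$\VV=\unitQ$. Let $\plift=\kant{\{\sup\}}$ be the directed Hausdorff
lifting and $\dlift=\kant{\{\EE\}}$ the classical Kantorovich lifting:
\[
  \plift d(A,B)=\sup_{b\in B}\inf_{a\in A}d(a,b),\qquad
  \dlift d(\mu,\nu)=\sup_{p\in\gamma(d)}\EE_\nu p\ominus\EE_\mu p.
\]
For $F,G\in\{\pfun,\dfun\}$, a \emph{repair} of $FG$ is a pair of
presentations $\Lambda$ of $\overline F$ and $\Theta$ of $\overline G$
with $\kant{\Lambda*\Theta}=\overline F\,\overline G$.

\begin{theoremrep}
  \label{thm:four}
  \begin{enumerate}
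  \item None of the four liftings $\overline F\,\overline G$ has a
    presentation whose arities are bounded by a natural number. In
    particular, there is no repair with such a bound.
  \item The composites $\dfun\dfun$, $\dfun\pfun$ and $\pfun\dfun$ have
    repairs with finite arities. Moreover, $\dlift$ has a compositional
    presentation with finite arities.
  \item The lifting $\plift\,\plift$ has no presentation at all, and so
    $\pfun\pfun$ has no repair.
  \end{enumerate}
\end{theoremrep}

\begin{proof}
  If $L=\kant\Xi$ and $\Xi$ has arities at most $n$ (finite or not),
  then every predicate in $\Xi(\VV^X)$ lies in $\Xi(\gamma(\alpha(S)))$
  for some $S$ with $|S|\le n$. Hence
  \begin{equation}
    \label{eq:bound}
    L\Delta(s,t)\le\sup\{L(\alpha(S))(s,t)\mid S\subseteq[0,1]^X,\ |S|\le n\}.
  \end{equation}

  (1) Let $n$ be finite and $N=8^n$. For every $e=\alpha(S)$ with
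  $|S|\le n$, the set $X$ splits into at most $N$ classes of
  $e$-diameter at most $1/8$. We construct a finite set $X$, an element
  $a\in GX$ and a random element $b\in GX$ with finitely many values
  such that $\overline G\Delta(b,a)\ge1/2$ always holds, while the mean
  of $\overline Ge(b,a)$ is at most $1/4$ for every such $e$.

  For $G=\pfun$, let $|X|=8N$, $a=X$ and $b=X\setminus\{x\}$ with $x$
  uniform. Then $\plift\Delta(b,a)=1$. We have $\plift e(b,a)\le1/8$
  unless $\{x\}$ is a class, which has probability at most $1/8$.

  For $G=\dfun$, let $m=16N^2$ and $|X|=2m$. Let $a$ be the uniform
  distribution and $b$ the empirical distribution of $m$ independent
  samples from $a$. The characteristic map of the complement of the
  support of $b$ shows that $\dlift\Delta(b,a)\ge1/2$. Every
  $p\in\gamma(e)$ varies by at most $1/8$ on each class $C$. Comparing
  $p$ with its minimum on each class gives
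  \[
    \dlift e(b,a)\le\tfrac18+\sum\nolimits_C|a(C)-b(C)|.
  \]
  Each $b(C)$ has mean $a(C)$ and standard deviation at most
  $1/(2\sqrt m)=1/(8N)$. So the sum has mean at most $1/8$.

  If $F=\pfun$, let $s$ be the set of values of $b$ and $t=\{a\}$. If
  $F=\dfun$, let $s$ be the law of $b$ and $t$ the Dirac distribution at
  $a$. For every $\VV$-category $e'$ on $GX$, the number
  $\overline Fe'(s,t)$ is the minimum, respectively the mean, of
  $e'(b,a)$. (For $\dfun$ the supremum is attained at
  $p=1-e'(-,a)$.) So for $L=\overline F\,\overline G$ the left-hand side
  of \eqref{eq:bound} is at least $1/2$ and the right-hand side is at
  most $1/4$.

  (2) We show that $\dlift$ is $\aleph_0$-Helly. Then
  \Cref{cor:presentation} settles all claims except the one on
  $\pfun\dfun$. Let $d=\sup_{i\in I}d_i$, $p\in\gamma(d)$,
  $\mu,\nu\in\dfun X$ and $0<\varepsilon<1$. Choose a finite
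  $A\subseteq X$ with $\mu(A),\nu(A)\ge1-\varepsilon$, and a finite
  non-empty $J\subseteq I$ with $d\le d_J+\varepsilon$ on $A\times A$.
  The predicate $p'(x)=\min_{a\in A}p(a)\oplus d_J(a,x)$ lies in
  $\gamma(d_J)$ and satisfies $p-\varepsilon\le p'\le p$ on $A$. Hence
  $\dlift(d_J)(\mu,\nu)\ge\EE_\nu p-\EE_\mu p-3\varepsilon$, as
  required.

  For $\pfun\dfun$, take $\Lambda=\{\sup\}$ and
  $\Theta=\Lambda_{\dlift,\aleph_0}$, which presents $\dlift$. Let
  $d\in\Vcat_X$, and let $\nu'\in\dfun X$ have finite support
  $\{x_1,\dots,x_n\}$. The components of
  $f=\langle1-d(-,x_j)\rangle_j\colon X\to[0,1]^n$ lie in $\gamma(d)$.
  For $p\in\gamma(d)$, the predicate
  $p'(x)=\max_j p(x_j)\ominus d(x,x_j)$ lies in $\gamma(f^*d^n_\VV)$, is
  at most $p$, and agrees with $p$ at each $x_j$. Therefore
  \[
    \dlift d(\mu,\nu')=\dlift(f^*d^n_\VV)(\mu,\nu')
    =\dlift(d_\VV^n)(\dfun f(\mu),\dfun f(\nu'))
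  \]
  for all $\mu\in\dfun X$. As $1-\dlift(d^n_\VV)(-,\dfun f(\nu'))$
  belongs to $\Theta$, the predicate $r=1-\dlift d(-,\nu')$ belongs to
  $\Theta(\gamma(d))$. Now let $U,W\subseteq\dfun X$ and $\nu\in W$.
  Choose a finitely supported $\nu'$ within total variation distance
  $\varepsilon$ of $\nu$. Then $r(\nu)\ge1-\varepsilon$ and
  $r(\mu)\le1-\dlift d(\mu,\nu)+\varepsilon$ for all $\mu$, so
  \[
    \kant{\Lambda*\Theta}d(U,W)\ge\sup r[W]-\sup r[U]
    \ge\inf\nolimits_{\mu\in U}\dlift d(\mu,\nu)-2\varepsilon.
  \]
  Thus $\kant{\Lambda*\Theta}d\ge\plift\,\dlift d$, and the other
  inequality is \eqref{eq:lax}.

  (3) Let $n$ be any cardinal and $|X|>|[0,1]^n|$. Put
  $s=\{X\setminus\{x\}\mid x\in X\}$ and $t=\{X\}$. Then
  $\plift\,\plift\Delta(s,t)=1$. If $|S|\le n$, there are points
  $x\neq y$ on which all predicates in $S$ agree. So
  $\plift(\alpha(S))(X\setminus\{x\},X)=0$, and the right-hand side of
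  \eqref{eq:bound} is $0$.
\end{proof}

\section{Conclusion}

\subparagraph*{Related work.} Compositionality of metric liftings was
studied by Baldan et al.~\cite{bbkk}. The starting point of this paper
is the sufficient condition of D'Angelo et al.~\cite{dgk}, together with
their counterexamples and their question about other evaluation maps.
Conditions similar to (3) in \Cref{thm:criterion} serve as hypotheses
elsewhere: as compatibility with a closure operator in \cite{bgk}, and
as approximating families in \cite{kkk}, which Kori et al.~\cite{kwrk}
use to lift distributive laws. Our results determine when such a
condition holds for all non-empty sets of predicates, and for which
functors this is possible.

Schr\"oder~\cite{schroeder} showed that accessible functors have
separating sets of polyadic predicate liftings, and that unary ones may
not suffice for composite functors. \Cref{thm:accessible} shows that
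separation and compositionality together characterize accessibility.
Goncharov et al.~\cite{ghn} proved that every lifting that preserves
isometries is Kantorovich for a class of polyadic predicate liftings.
\Cref{cor:presentation} uses their construction, and \Cref{thm:four}(3)
shows that closure under composition is lost if classes are replaced by
sets. The predicates that we use for $\pfun\dfun$ follow the idea of the
Moss liftings of Wild and Schr\"oder~\cite{ws}, and the relation
$\widehat r$ in the proof of \Cref{thm:unary} is a two-valued form of
their Kantorovich extension. Kantorovich presentations that relate
different functors are constructed in \cite{gnr}. An impossibility
result for unary modalities, concerning probabilistic trace distance,
appears in \cite{fsw}.

Set functors that preserve subdirect products, that is, jointly
injective families, were investigated by Trnkov\'a~\cite{trnkova}. We
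claim no priority for facts that concern this class of functors alone.
Bounding supports through the growth of $|FX|$, as in
\Cref{lem:accessible}, goes back to Koubek~\cite{koubek}. The functor
$H_3$ is built on Waterhouse's empty inverse limit~\cite{waterhouse}.
The functors $H_1$ and $H_2$ use the familiar locally consistent but
unsolvable colouring problems, and the parity trick in
\Cref{prop:collapse} is the standard one from secret sharing.

\subparagraph*{Future work.} \Cref{thm:weights} describes distances
between elements of equal shape over the standard quantales. Distances
between different shapes are covered by \Cref{thm:criterion}, but we
have no comparably explicit formula for them. It would also be useful to
know the optimal error that evaluation maps of arity $n$ leave in
\Cref{thm:four}(1) on state spaces of a given size, since this could
lead to approximate up-to techniques for systems that combine
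non-determinism and probability.

\end{document}
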